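\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\ms}{\mathsf s}
\newcommand{\mt}{\mathsf t}
\newcommand{\mU}{\mathsf u}

\title{Scattering of any number of scalars\\ in conformal higher spin theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tree diagrams of conformal higher spin (CHS) theory contain an infinite sum over
spins for each internal line. Such sums have been carried out, with a regulator,
for several four-point amplitudes with external spins $s\le2$, and the results
vanish for generic momenta. We extend this to any number of external scalars and,
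at four points, to any external spins. We show that for nearly parallel timelike
momenta the full non-linear CHS action is exactly quadratic in the on-shell
T-matrix of a scalar in the CHS background. In the corresponding open part of the
physical region, all sums over spins in the partial waves of the $2m$-scalar tree
amplitude converge absolutely, and the result is identically zero for every
$m\ge3$. This holds in any even dimension $d\ge4$, and also for the non-local
induced theory in odd $d\ge3$. In $d=4$ we further show that the four-point
amplitudes with two or four CHS legs of arbitrary spins vanish, when each channel
is summed in its physical region and continued on the principal branch.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Higher spin symmetry is expected to forbid scattering in flat space. To see this
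happen in a Lagrangian theory one has to add up infinitely many Feynman diagrams,
already at tree level. The sums usually diverge, and a symmetry argument applies
only once they have been defined in a way that respects the symmetry.

Conformal higher spin (CHS) theory \cite{FT,Ts,Segal,BJM} is a natural place to
study this problem. It has a flat vacuum and a local action, which is the
coefficient of the logarithmic divergence of a scalar loop in a background of
fields of all spins. Joung, Nakach and Tseytlin \cite{JNT} coupled it to a
massless scalar and computed the four-scalar tree amplitude. They weighted the
spin $s$ exchange by $w^s$ and continued the sum to $w=1$. Only delta-function
terms survived, in agreement with the global CHS symmetry (for related constraints
see \cite{ST}).

Beccaria, Nakach and Tseytlin \cite{BNT} then found that the amplitudes
$11\to11$, $22\to22$ and $11\to22$ of vectors and gravitons also vanish. They gave
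evidence at special kinematics for $jj\to jj$, and conjectured that the whole
S-matrix is trivial. Twistor methods have supplied the three-point amplitudes and
a class of MHV amplitudes with two spin $s$ legs and any number of gravitons
\cite{AHM,ANT}. Results at all multiplicities are also known in chiral higher spin
gravity \cite{STT,SS}, whose light-cone action has only cubic vertices. The CHS
action has vertices of every order. To our knowledge, its sums over exchanged
spins have not been performed beyond four points, or for general external spins.

We shall obtain the following three results.
\begin{itemize}
\item Let $\cT_q[h]$ be the on-shell amplitude for a scalar to absorb momentum $q$
from the CHS background $h$. It is a function on the two-particle phase space
$S^{d-2}$. For nearly parallel timelike momenta, to all orders in $h$,
\begin{equation}\label{intro}
S_{\rm CHS}[h]\ \propto\ \int d^dq\ (-q^2)^{\frac{d-4}2}\int_{S^{d-2}}\cT_q[h]\,\cT_{-q}[h]\,.
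\end{equation}
The precise statement is \eqref{quad}.

\item Group the legs of the $2m$-scalar tree amplitude into $m$
particle--antiparticle pairs, and expand each pair in partial waves. When the pairs
move slowly relative to each other, with generic energies, all sums over exchanged
spins converge absolutely. For $m=2$ they reproduce \cite{JNT}. For every
$m\ge3$ all partial waves vanish, and hence so do their analytic continuations to
other momenta. No regulator is needed and no Ward identity is assumed.

\item In $d=4$ the four-point amplitudes with two or four external CHS fields
vanish for all spins and all plane-wave states, including the ghost-like ones.
Each channel is summed in its own physical region, and the three channels are
compared in the half-plane ${\rm Im}(\mt/\ms)>0$. This proves the four-point
tree-level case of the conjecture of \cite{BNT}.
\end{itemize}
We do not treat loops, or amplitudes with more than four legs that include
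external CHS fields.

Our tools come from the unitarity method \cite{BDDK}. It is well known that a
one-loop UV divergence is a sum of bubble coefficients (see, e.g., \cite{HMP}),
and that anomalous dimensions can be written as sums of two-particle cuts
\cite{CW,BFP}. We shall need an off-shell version of this statement with arbitrary
numerators, which we prove directly. The idea that a trivial higher spin S-matrix
comes with a non-local map to a free theory was put forward in \cite{dMK} for the
bilocal description of the $O(N)$ model. What is new here is the identification of
such a map for the local CHS action, together with control over the sums over
spins.

In section \ref{sec2} we write the model in momentum space. In section \ref{sec3}
we derive \eqref{intro}. In section \ref{sec4} we prove convergence and compute the
scalar amplitudes. Section \ref{sec5} deals with four-point amplitudes of arbitrary
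spins, and section \ref{sec6} contains some concluding remarks. Odd dimensions are
discussed in Appendix \ref{appA}, and an angular integral is evaluated in Appendix
\ref{appB}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Scalars coupled to CHS fields in momentum space}\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $d\ge4$ be even, with signature $(-+\dots+)$. We consider the model of
\cite{JNT} with several flavours of complex scalars,
\begin{equation}\label{model}
S=\sum_a\la\phi_a|\,\hat p^2+\hat h\,|\phi_a\ra+S_{\rm CHS}[h]\,,\qquad
h(x,k)=\sum_{s}\frac1{s!}\,h^{\mu_1\dots\mu_s}(x)\,k_{\mu_1}\cdots k_{\mu_s}\,,
\end{equation}
where $h(x,k)$ is the Weyl symbol of $\hat h$.\footnote{This is the dressed basis
of \cite{Segal,BJM}, denoted by $\mathfrak h$ in \cite{JNT}. It is related by a
linear local redefinition to the basis coupled to traceless currents. The two
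coincide in the transverse traceless gauge.}
A mode $e^{iq\cdot x}f(k)$ takes a scalar of momentum $k-\frac q2$ to one of
momentum $k+\frac q2$ and multiplies it by $f(k)$. The product of two modes is
therefore
\begin{equation}\label{star}
(f_1\star f_2)(k)=f_1(k+\tfrac12q_2)\,f_2(k-\tfrac12q_1)\,.
\end{equation}
The scalar propagator $G=1/k^2$ is a mode with $q=0$. We omit momentum conservation
delta-functions, and define a tree amplitude as the multilinear part of the action
on the perturbative classical solution.

The CHS action is the logarithmically divergent part of
${\rm Tr}\log(\hat p^2+\hat h)$ \cite{Ts,Segal,BJM}. We normalise it as
\begin{equation}\label{chs}
S_{\rm CHS}[h]=\kappa\sum_{n\ge2}\frac{(-1)^n}{n}\,\Res\,(G\star h)^{\star n}\,.
\end{equation}
Here $\Res f$ is obtained by expanding $f$ at large Euclidean $k$ and averaging the
term of degree $-d$ over the unit sphere. Each cyclic ordering of $n$ polynomial
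modes $f_1,\dots,f_n$ contributes $(-1)^n\kappa$ times
\begin{equation}\label{vertex}
\Res\frac{F(k)}{D_1\cdots D_n}\,,\qquad D_i=(k-y_i)^2\,,\qquad
F=\prod_{i=1}^nf_i\big(k-\tfrac12(y_{i-1}+y_i)\big)\,,
\end{equation}
where $y_{i-1}-y_i$ is the momentum of $f_i$ and $y_0=y_n$. For an arbitrary
polynomial $F$, the residue in \eqref{vertex} has the following properties.
\begin{itemize}
\item[(a)] It is linear in the integrand, and invariant under Lorentz
transformations and shifts of $k$. (The residue of a total derivative is zero.)
\item[(b)] It vanishes if there is at most one denominator. Indeed, a polynomial
divided by $k^2$ has no term of degree $-d$.
\item[(c)] It is polynomial, and thus holomorphic, in the $y_i$. This also defines
it in Lorentzian signature.
\end{itemize}

For timelike $q$, the real solutions of $(k\pm\frac q2)^2=0$ form the sphere
\begin{equation}\label{sphere}
\Sigma_q:\qquad k=r\,L_q\,\mathbf n\,,\qquad r=\tfrac12\sqrt{-q^2}\,,\qquad
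\mathbf n\in S^{d-2}\,.
\end{equation}
Here $\mathbf n$ is a unit spatial vector and $L_q=L_{-q}$ is the pure boost from
the rest frame of $q$. We write $\la\cdots\ra_q$ for the normalised average over
$\mathbf n$. Since $r$ and $L_q$ are holomorphic in $q$, the same formulae define
$\Sigma_q$ and $\la\cdots\ra_q$ for complex $q$ close to a real timelike vector.

For two denominators one has
\begin{equation}\label{bubble}
\Res\frac{F(k)}{(k+\frac q2)^2\,(k-\frac q2)^2}=b(q)\,\la F\ra_q\,,\qquad
b(q)=\frac{j!\,(j+1)!}{(2j+1)!}\,(-q^2)^j\,,\qquad j=\tfrac{d-4}2\,.
\end{equation}
To see this, average $F$ over the rotations that fix $q$. This changes neither
side, and turns $F$ into a polynomial in the two denominators. By (b), only its
constant term contributes. Finally,
$b(q)=\int_0^1dx\,\Res\,[k^2+x(1-x)q^2]^{-2}$ gives the stated value. In
particular $b=1$ in $d=4$.

The kinetic term is thus $\frac\kappa2\,b(q)\la h_q\,h_{-q}\ra_q$. As in
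\cite{JNT,BNT}, we use the transverse traceless (TT) gauge on internal lines. A TT
field of spin $s$ is a homogeneous harmonic polynomial of degree $s$ in $k_\perp$,
the part of $k$ orthogonal to $q$. Its restriction to $\Sigma_q$ is a spherical
harmonic of degree $s$, and each spherical harmonic has a unique such extension.
A spin $s$ line then carries the factor $-Z_s(k,k')/(\kappa\,b(q))$, where $Z_s$ is
the reproducing kernel of these polynomials. The generating function of the $Z_s$
is the extended Poisson kernel \cite{ABR},
\begin{equation}\label{poisson}
\sum_{s=0}^\infty w^sZ_s(k,k')=
\frac{1-w^2v^2v'^2}{(1-2w\,v\cdot v'+w^2v^2v'^2)^{\frac{d-1}2}}\,,\qquad
v=\frac{k_\perp}{r}\,,\quad v'=\frac{k'_\perp}{r}\,.
\end{equation}
For $v^2=v'^2=1$ this is, up to a constant, the regularised sum found in
\cite{JNT}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{CHS action in terms of the scalar T-matrix}\label{sec3}
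%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Vertices as sums of two-particle cuts}

Let $e=(1,\vec0)$, let $\tau_1,\dots,\tau_n$ be distinct real numbers, and put
$\bar y_i=\tau_i\,e$. For $y$ near $\bar y$, denote by $\la\cdots\ra_{ij}$ the
average over the sphere $\Sigma_{ij}=\frac12(y_i+y_j)+\Sigma_{y_i-y_j}$, on which
$D_i=D_j=0$. At $y=\bar y$ the other denominators are non-zero constants on this
sphere,
\begin{equation}\label{const}
D_l\big|_{\Sigma_{ij}}=-(\tau_l-\tau_i)(\tau_l-\tau_j)\,,\qquad l\ne i,j\,.
\end{equation}
They therefore stay bounded away from zero when $y$ lies in a small complex
polydisc around $\bar y$. We claim that \emph{in this polydisc, for every
polynomial $F$,}
\begin{equation}\label{cuts}
\Res\frac{F}{D_1\cdots D_n}=\sum_{i<j}b(y_i-y_j)\,
\Big\la\frac{F}{\prod_{l\ne i,j}D_l}\Big\ra_{ij}\,.
\end{equation}

For $n=2$ this is \eqref{bubble}. Let $n\ge3$, assume \eqref{cuts} for $n-1$
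points, and call $R(F)$ the difference of the two sides. For each $F$ it is
holomorphic in the polydisc. If we replace $F$ by $D_lF$, the cuts through $D_l$
vanish and the remaining terms form the identity for the other $n-1$ points. Hence
\begin{equation}\label{RD}
R(D_l\,F)=0\qquad\text{for all } l \text{ and } F\,.
\end{equation}
Now take the first three points and define
\begin{equation}
\sigma(k)=1-\sum_{i=1}^3a_iD_i\,,\qquad
a_i=-\prod_{j\le3,\ j\ne i}\frac1{\tau_i-\tau_j}\,.
\end{equation}
These constants obey $\sum a_i=\sum a_i\tau_i=0$ and $\sum a_i\tau_i^2=-1$. At
$y=\bar y$ we have $D_i=k^2-2\tau_i\,e\cdot k-\tau_i^2$, so all coefficients of the
polynomial $\sigma(k)$ vanish there. By \eqref{RD},
\begin{equation}
R(F)=R(\sigma F)=\dots=R(\sigma^KF)\qquad\text{for any }K\,.
\end{equation}
The last expression is a finite sum of holomorphic functions $R(\text{monomial})$,
with coefficients that vanish to order $K$ at $\bar y$. So $R(F)$ vanishes to all
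orders at $\bar y$, and being holomorphic it is zero. This proves
\eqref{cuts}.\footnote{The iteration is similar to the expansions of one-loop
integrals at small Gram determinant \cite{DD}. The individual cuts contain
logarithms, so \eqref{cuts} need not hold for all momenta if each cut is
evaluated on its own real sphere.}

\subsection{Summing over vertices}

Consider $m\ge2$ momenta $q_a$ with $\sum_aq_a=0$. From now on $I,J$ denote
non-empty proper subsets of $\{1,\dots,m\}$, $I^c$ is the complement of $I$, and
$q_I=\sum_{a\in I}q_a$. We work near a point
\begin{equation}\label{base}
\bar q_a=E_a\,e\,,\qquad \sum_{a=1}^mE_a=0\,,\qquad
\sum_{a\in I}E_a\ne0\quad\text{for all }I\,,
\end{equation}
with real $E_a$. To extract multilinear terms we introduce parameters
$\varepsilon_a$ with $\varepsilon_a^2=0$, as in \cite{RS}, and set
\begin{equation}\label{ansatz}
h=\sum_I\varepsilon_I\,h_I\,,\qquad \varepsilon_I=\prod_{a\in I}\varepsilon_a\,,
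\end{equation}
where $h_I$ is an arbitrary polynomial mode of momentum $q_I$.

The T-matrix of the scalar in this background is
\begin{equation}\label{T}
T=h-h\star G\star h+h\star G\star h\star G\star h-\dots\,.
\end{equation}
Its $\varepsilon_I$ component, with both scalar legs on shell, is
\begin{equation}\label{TI}
\cT_I=(h_I+N_I)\big|_{\Sigma_{q_I}}\,,\qquad
N_I=\sum_{j\ge2}(-1)^{j-1}\sum_{(I_1,\dots,I_j)}
h_{I_1}\star G\star\dots\star G\star h_{I_j}\,.
\end{equation}
The inner sum is over ordered partitions of $I$. By \eqref{const} and \eqref{base},
no propagator in $N_I$ is singular on $\Sigma_{q_I}$ for $q$ near $\bar q$.

The coefficient of $\varepsilon_1\cdots\varepsilon_m$ in \eqref{chs} is a sum over
cyclically ordered partitions of $\{1,\dots,m\}$ into $n\ge2$ blocks, with weight
$(-1)^n\kappa$. In each term the points $y_i$ are distinct at $q=\bar q$, so that
\eqref{cuts} applies. Cutting two propagators breaks the cycle into an ordered
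partition of some $I$ into $j$ blocks and an ordered partition of $I^c$ into $n-j$
blocks. Each unordered pair of such partitions arises exactly once. The sign
factorises as $(-1)^n=(-1)^{j-1}(-1)^{n-j-1}$, and after shifting $k$ to the centre
of the cut sphere the two chains are those in \eqref{TI}. We conclude that
\emph{for $q$ in a complex neighbourhood of $\bar q$, and for all polynomials
$h_I$,}
\begin{equation}\label{quad}
S_{\rm CHS}[h]\,\Big|_{\varepsilon_1\cdots\varepsilon_m}
=\frac\kappa2\sum_Ib(q_I)\,\la\cT_I\,\cT_{I^c}\ra_{q_I}\,.
\end{equation}
The interacting action is thus the free one with $h$ replaced by $\cT$. As the
vertices are polynomial in the momenta, \eqref{quad} determines them everywhere.

\subsection{Action of the CHS symmetry}

The variables $\cT_I$ also simplify the symmetries, although we shall not need this
below. The gauge transformations of $H=\hat p^2+\hat h$ have the form
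$\delta H=\alpha H+H\beta$, where $\alpha$ and $\beta$ are differential operators
\cite{Segal,BJM}. From $H^{-1}=G-GTG$ one finds
\begin{equation}
\delta T=(1-TG)\,\alpha\,\hat p^2+\hat p^2\beta\,(1-GT)\,.
\end{equation}
For parameters of the form \eqref{ansatz} this vanishes on $\Sigma_{q_I}$, so
$\cT_I$ is invariant under the non-linear gauge symmetry. The global
hyper-translations used in \cite{JNT} have $\alpha=-\beta=\chi(\hat p)$, and
multiply $\cT_I$ by $\chi(k+\frac12q_I)-\chi(k-\frac12q_I)$. This factor is odd
under $I\to I^c$, so each term of \eqref{quad} is invariant.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tree-level scattering amplitude of $2m$ scalars}\label{sec4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A connected tree diagram with $2m$ external scalars has $m$ scalar lines, joined by
CHS propagators and vertices. It is enough to give these lines distinct flavours:
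the amplitude for a single complex scalar is a sum of $m!$ such amplitudes, one for
each pairing of the legs.

Let the two ends of line $a$ have incoming momenta $\frac12q_a\pm k_a$, with
$k_a\in\Sigma_{q_a}$. For real $q$ near \eqref{base} this is a physical process in
which some pairs annihilate and others are created, all with small centre-of-mass
velocities. The direction $\mathbf n_a$ of the particles within each pair is
arbitrary.

We average each diagram over the $\mathbf n_a$ against spherical harmonics
$Y_a(\mathbf n_a)$ of degrees $\ell_a$, and put $\ell=\sum_a\ell_a$. Let
$A_\Gamma(s_1,\dots,s_\nu)$ be the result for a diagram $\Gamma$ whose $\nu$ CHS
lines have spins $s_i$. There are finitely many $\Gamma$, and $\nu\le2m-3$. The
partial wave of the full amplitude is
\begin{equation}\label{pw}
\cA_m(q;Y)=\sum_\Gamma\ \sum_{s_1,\dots,s_\nu=0}^\infty A_\Gamma(s_1,\dots,s_\nu)\,.
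\end{equation}
Projecting before summing amounts to treating the amplitude as a distribution in
the angles, tested on finite sums of spherical harmonics. A distributional
definition is needed already for $m=2$, where the answer is a delta-function.

\subsection{Convergence of the sums over spins}

We shall combine a crude exponential bound with a selection rule. Fix a small
closed polydisc $U$ around $\bar q$, in the variables $q_1,\dots,q_{m-1}$, on which
the formulae of section \ref{sec3} hold.

By \eqref{cuts}, a CHS vertex is a finite sum of averages over spheres of the
product of its legs, with densities that are holomorphic and bounded on $U$. By
\eqref{TI} the same is true of a scalar line. So $A_\Gamma$ is a finite sum of
integrals of $\prod_iZ_{s_i}(k_i,k_i')$ with bounded densities, and $k_i,k_i'$ range
over a bounded set. On this set \eqref{poisson} is holomorphic and bounded for
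$|w|\le1/C$, with some $C>1$. Cauchy's estimate then gives
\begin{equation}\label{crude}
|A_\Gamma(s_1,\dots,s_\nu)|\le C_Y\,C^{\,s_1+\dots+s_\nu}\qquad\text{on }U\,,
\end{equation}
where only $C_Y$ depends on the $Y_a$.

Next, cut the $i$-th CHS line and keep one half of the diagram. Using
\eqref{sphere}, describe the field on the cut line by a spherical harmonic $Y'$ of
degree $s_i$. The half-diagram is holomorphic in $q$, and linear in $Y'$ and in
those $Y_a$ that it contains. It is invariant under a simultaneous spatial rotation
$O$ of the momenta and of the harmonics, because $L_{Oq}=OL_qO^{-1}$. Since $\bar q$
is fixed by rotations, each homogeneous term of the Taylor expansion in $q-\bar q$
is separately invariant. A polynomial of degree $K$ in $q-\bar q$ carries angular
momentum at most $K$. An invariant can therefore be formed only if $s_i\le K+\ell$.
The other half of the diagram is holomorphic, and so
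\begin{equation}\label{select}
A_\Gamma(s_1,\dots,s_\nu)=O\big(|q-\bar q|^{\,\max_is_i-\ell}\big)\,.
\end{equation}
In particular, \emph{only finitely many spins contribute at each order in
$q-\bar q$.}

Let $U_\rho$ be $U$ shrunk by a factor $\rho<1$. The Schwarz lemma, applied on
complex lines through $\bar q$, improves \eqref{crude} on $U_\rho$ by a factor
$\rho^{\,\max_is_i-\ell}$. We choose $\rho=(2C)^{-(2m-3)}$ and use
$\max_is_i\ge\sum_is_i/(2m-3)$. This gives
\begin{equation}\label{conv}
|A_\Gamma(s_1,\dots,s_\nu)|\le C_Y\,\rho^{-\ell}\ 2^{-(s_1+\dots+s_\nu)}
\qquad\text{on }U_\rho\,.
\end{equation}
Hence \emph{the series \eqref{pw} converges absolutely and uniformly on $U_\rho$,
and this domain is the same for all partial waves.} Its sum is holomorphic. By
dominated convergence, inserting any bounded weights that tend to 1 for each spin
gives the same limit. This covers the weight $w^s$ of \cite{JNT}, a sharp cutoff,
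and different regulators on different lines removed in any order.

\subsection{Total amplitude}

Eliminating the internal scalar propagators replaces line $a$ by the T-matrix
\eqref{T}. This line absorbs the momentum $-q_a=q_{a^c}$, where $a^c$ is the
complement of $\{a\}$. The diagrams in \eqref{pw} are thus the tree diagrams of the
following function of the TT fields $h_I$:
\begin{equation}\label{S1}
\cS=S_{\rm CHS}[h]\,\Big|_{\varepsilon_1\cdots\varepsilon_m}
+\sum_{a=1}^m\la Y_a\,\cT_{a^c}\ra_{q_a}\,.
\end{equation}
If the spins are cut off at $s\le s_{\max}$, the equation
$\partial\cS/\partial h_{I^c}=0$ expresses $h_I$ through the $h_J$ with
$J\subsetneq I$. This is the Berends--Giele recursion \cite{BG}. It has a unique
solution, and the value of $\cS$ on it is the sum of the diagrams with
$s_i\le s_{\max}$.

On the other hand, \eqref{quad} gives
\begin{equation}\label{S2}
\cS=\frac\kappa2\sum_Ib(q_I)\,\la\cT_I\,\cT_{I^c}\ra_{q_I}
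+\sum_{a=1}^m\la Y_a\,\cT_{a^c}\ra_{q_a}\,.
\end{equation}
In terms of $\cT$ this is a free action with linear sources. It is stationary at
\begin{equation}\label{sol}
\cT_{\{a\}}=-\frac{Y_a}{\kappa\,b(q_a)}\,,\qquad\qquad
\cT_I=0\quad\text{for }|I|\ge2\,.
\end{equation}
For $m\ge3$ every term of \eqref{S2} contains a $\cT_I$ with $|I|\ge2$, so the
stationary value is zero.

The map $h\to\cT$ mixes infinitely many spins, so we have to justify its use. Let
$V$ be the space of formal power series in $q-\bar q$ whose coefficients are
polynomial functions of $\mathbf n$, i.e.\ finite sums of spherical harmonics. By
harmonic extension from $\Sigma_{q_I}$, an element of $V$ defines a TT field $h_I$
that is polynomial in $k$ at each order. The identity \eqref{quad} is multilinear in
the fields and holomorphic in $q$, so it holds for such series.

By \eqref{const}, each denominator of $N_I$ on $\Sigma_{q_I}$ is a non-zero constant
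plus terms of positive order that are polynomial in $\mathbf n$. Its inverse lies in
$V$, and therefore $\cT_I\in V$. Moreover $N_I$ involves only the $h_J$ with
$J\subsetneq I$. We can thus solve
\begin{equation}
h_I\big|_{\Sigma_{q_I}}=\cT_I-N_I\big|_{\Sigma_{q_I}}
\end{equation}
in $V$ by induction on $|I|$, with $\cT_I$ given by \eqref{sol}. Call the solution
$h^*$. By the chain rule, it is a stationary point of \eqref{S1}.

Now fix $K$ and drop all terms of order higher than $K$ in $q-\bar q$. Then $h^*$
contains finitely many spins. For large enough $s_{\max}$ it is therefore also the
stationary point of the cut-off theory. To order $K$, the sum of the diagrams with
$s_i\le s_{\max}$ thus equals the stationary value of \eqref{S2}. By \eqref{select},
the other diagrams do not contribute to this order once $s_{\max}\ge K+\ell$. Since
$K$ is arbitrary and $\cA_m$ is holomorphic, we obtain our main result:
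\emph{on $U_\rho$, for all partial waves,}
\begin{equation}\label{main}
\cA_2(q;Y)=-\frac{\la Y_1Y_2\ra}{\kappa\,b(q_1)}\,,\qquad\qquad
\cA_m(q;Y)=0\quad\text{for all } m\ge3\,.
\end{equation}

The first relation says that the four-scalar amplitude is proportional to the
delta-function on $S^{d-2}$. In $d=4$ it is
$-2\kappa^{-1}\delta(1-\mathbf n_1\cdot\mathbf n_2)$, which is the result of
\cite{JNT} up to normalisation. A distribution on a product of spheres is determined
by its partial waves. So for $m\ge3$ and $q\in U_\rho$ the amplitude vanishes for all
angles $\mathbf n_a$, with no delta-function terms. For other momenta we define the
amplitude by analytic continuation from $U_\rho$, separately for each pairing of the
legs, and it is again zero.

The $Y_a$ enter \eqref{S1} as sources for $\cT$. Hence \eqref{main} also says that,
in the same domain, the gauge invariant fields $\cT$ have no connected tree
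correlators beyond the two-point function.

For real scalars only even spins couple, i.e.\ $h(-k)=h(k)$. The reflection $k\to-k$
reverses the order of factors in \eqref{star}, so $\cT_I$ is then even as well. The
derivation goes through with even functions on the spheres, and the amplitudes with
$m\ge3$ vanish in this case too.

\subsection{An example}

The individual diagrams do not vanish. Take six scalars in $d=4$ with $Y_a=1$. Only
spin 0 propagates, and there is no $h_0^3$ vertex. What remains are the diagrams in
which one scalar line is attached to both of the others. In the plane of the three
momenta write $q_a=M_a(\cosh\eta_a,\sinh\eta_a)$, with $M_a<0$ for outgoing pairs.
By momentum conservation, $g=M_1M_2\sinh(\eta_1-\eta_2)$ is cyclically symmetric.
Each of the two orderings on line 3 gives
\begin{equation}
\Big\la\frac1{\big(k\pm\frac12(q_1-q_2)\big)^2}\Big\ra_{q_3}
=\frac12\int_{-1}^1\frac{dx}{M_1M_2\cosh(\eta_1-\eta_2)+g\,x}
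=\frac{\eta_1-\eta_2}{g}\,.
\end{equation}
Adding the three lines we get, in agreement with \eqref{main},
\begin{equation}
\cA_3=-\frac2{\kappa^2g}\,\big[(\eta_1-\eta_2)+(\eta_2-\eta_3)+(\eta_3-\eta_1)\big]=0\,.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Four-point amplitudes of arbitrary spins in $d=4$}\label{sec5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

External CHS fields have null momenta and lie outside the domain used so far. At
four points the cut representation can nevertheless be established directly on the
mass shell. We set $d=4$, take all momenta $p_i$ incoming, and define
$\ms=-(p_1+p_2)^2$, $\mt=-(p_2+p_3)^2$ and $\mU=-\ms-\mt$, with $\ms\mt\mU\ne0$.

\subsection{External states and cubic vertex}

For $p^2=0$, a Feynman parameter and a shift of $k$ give
\begin{equation}
\Res\frac{F(k)}{(k+\frac p2)^2(k-\frac p2)^2}=\int_{-1/2}^{1/2}dx\ F(xp)\,.
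\end{equation}
The plane wave $e^{ip\cdot x}h(k)$ solves the free CHS equations if this vanishes for
$F=fh$ with any polynomial $f$. This is equivalent to
\begin{equation}\label{onshell}
h(xp)=0\qquad\text{for all }x\,.
\end{equation}
We allow any polynomial obeying \eqref{onshell} as an external state. Examples are
$(\epsilon_\pm\cdot k)^\lambda(\xi\cdot k)^{s-\lambda}$ with $1\le\lambda\le s$,
where $\epsilon_\pm$ are the helicity vectors and $\xi\cdot p\ne0$. This matches the
$2s$ oscillating states of spin $s$ counted in \cite{ANT}. The states used in
\cite{BNT} have $\lambda=s$.

Let $y_0-y_1=p_1$ and $y_1-y_2=p_2$ be real and null, with $\ms>0$. By
\eqref{onshell}, the numerator of a vertex with these two external legs vanishes on
the lines $y_0y_1$ and $y_1y_2$. \emph{For any polynomial $F$ vanishing on these two
lines,}
\begin{equation}\label{tri}
\Res\frac{F}{D_0D_1D_2}=\Big\la\frac F{D_1}\Big\ra_{02}\,.
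\end{equation}
The right side converges, because $y_1$ lies on $\Sigma_{02}$, $D_1$ is the squared
Euclidean distance from $y_1$, and $F(y_1)=0$.

To prove \eqref{tri}, put $y_1=0$ and write $k=x_1p_1+x_2p_2+k_T$, with $k_T$
orthogonal to $p_1$ and $p_2$. Then
\begin{equation}
D_1=k_T^2-\ms\,x_1x_2\,,\qquad D_0=D_1+\ms\,x_2\,,\qquad D_2=D_1-\ms\,x_1\,.
\end{equation}
Averaging over rotations of $k_T$ changes neither side of \eqref{tri}, and turns $F$
into a polynomial in $D_0,D_1,D_2$. This polynomial vanishes when $D_0=D_1=0$ and
when $D_1=D_2=0$. Each of its monomials is therefore divisible by $D_1$ or by
$D_0D_2$. In the first case \eqref{tri} reduces to \eqref{bubble}, and in the second
both sides are zero.

The cubic vertex of two external fields $h_1,h_2$ and an arbitrary off-shell field
$f$ is thus
\begin{equation}\label{V3}
V_3(f,h_1,h_2)=\kappa\,\la f\,N_{12}\ra_{p_1+p_2}\,,\qquad
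N_{12}=-h_1\star G\star h_2-h_2\star G\star h_1\,.
\end{equation}
The function $N_{12}$ is bounded on the sphere. Indeed, each of its denominators
vanishes quadratically at a single point, where both $h_1$ and $h_2$ vanish. Away
from these two points it is smooth. We denote its projection on spherical harmonics
of degree $s$ by $N^{(s)}_{12}$.\footnote{For two incoming photons of opposite
helicities $N_{12}\propto e^{2i\varphi}$, with $\varphi$ the azimuthal angle. The
squared norm of the degree $s$ part of $e^{2i\varphi}$ is
$\frac{4(2s+1)}{(s-1)s(s+1)(s+2)}$ for even $s\ge2$, and zero otherwise. This
reproduces the spin dependence of the exchange coefficients found in \cite{BNT}.}

\subsection{Two scalars and two CHS fields}

Consider $h_1h_2\to\phi\,\phi^*$. The two diagrams with a scalar propagator give
$N_{12}(k)$. By \eqref{V3}, the spin $s$ exchange gives $-N^{(s)}_{12}(k)$. Hence
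\begin{equation}\label{compton}
A_{h_1h_2\phi\phi^*}=N_{12}(k)-\sum_{s=0}^\infty N_{12}^{(s)}(k)=0\,,
\end{equation}
where the series converges in $L^2(S^2)$. With the weight $w^s$ inserted, it is the
Poisson integral of $N_{12}$. As $w\to1$ this tends to $N_{12}(k)$ at every point of
continuity, i.e.\ at every scattering angle other than $0$ and $\pi$. The crossed
processes follow by analytic continuation.

\subsection{Four CHS fields}

In the physical region of the $\ms$-channel, the sum of the $\ms$-channel exchanges
is
\begin{equation}\label{parseval}
-\kappa\sum_{s=0}^\infty\la N^{(s)}_{12}N^{(s)}_{34}\ra=-\kappa\,\la N_{12}N_{34}\ra\,.
\end{equation}
This is Parseval's identity, and the series converges absolutely by the
Cauchy--Schwarz inequality. The right side consists of four cut boxes. The three
channels thus supply two cuts for each of the six cyclic orderings in the quartic
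vertex. The ordering $(1234)$ contributes $\kappa X$, where
\begin{equation}\label{X}
X=\Res\frac F{D_0D_1D_2D_3}-X_\ms-X_\mt\,,\qquad
X_\ms=\Big\la\frac F{D_1D_3}\Big\ra_{02}\,,\qquad
X_\mt=\Big\la\frac F{D_0D_2}\Big\ra_{13}\,.
\end{equation}
The numerator $F$ is given by \eqref{vertex}, and vanishes on the four lines
$y_{i-1}y_i$. We shall compute $X_\ms$ and $X_\mt$ in their own physical regions and
then continue them to common momenta.

To do so we reduce $F$ on the quadruple cut, in the spirit of \cite{BCF,OPP}. Let
$e_\perp$ be a unit vector orthogonal to all $p_i$, and put
$\zeta=e_\perp\cdot(k-y_0)$. Note that $\zeta$ vanishes on the four lines. The
equations $D_i=0$ have the two solutions
\begin{equation}
k_\pm=k_*\pm\zeta_*e_\perp\,,\qquad
k_*=\frac{\mt\,(y_0+y_2)+\ms\,(y_1+y_3)}{2(\ms+\mt)}\,,\qquad
\zeta_*^2=-\frac{\ms\mt}{4\mU}\,.
\end{equation}
The differences $D_i-D_0$ are linear in $k$. The ideal generated by the $D_i$ is
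therefore also generated by $\zeta^2-\zeta_*^2$ and by the three components of
$k-k_*$ along the $p_i$. It consists of all polynomials that vanish at $k_+$ and
$k_-$. Choose
\begin{equation}
c_1=\frac{F(k_+)-F(k_-)}{2\zeta_*}\,,\qquad c_2=\frac{F(k_+)+F(k_-)}{2\zeta_*^2}\,.
\end{equation}
Then $F'=F-c_1\zeta-c_2\zeta^2$ vanishes at $k_\pm$. So there are polynomials $P_i$,
$Q_i$ with $F'=\sum_iD_iP_i$ and $1-\zeta^2/\zeta_*^2=\sum_iD_iQ_i$. It follows that
\begin{equation}\label{red}
F=c_1\zeta+c_2\zeta^2+\sum_{i=0}^3D_iF_i\,,\qquad
F_i=\frac{\zeta^2}{\zeta_*^2}\,P_i+F'Q_i\,,
\end{equation}
and each $F_i$ again vanishes on the four lines. The polynomials $c_1\zeta$,
$c_2\zeta^2$ and $\zeta^2/\zeta_*^2$ are even in $e_\perp$ and in $\zeta_*$, and
$P_i,Q_i$ are found by polynomial division. All terms of \eqref{red} are thus
rational in the momenta and in the coefficients of the $h_i$, and the same
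decomposition serves in every channel.

Let us insert \eqref{red} into $X_\ms$. The terms with $D_0$ and $D_2$ vanish on the
cut. Those with $D_1$ and $D_3$ are given by \eqref{tri}. The term linear in $\zeta$
is odd under the reflection of $e_\perp$ and drops out. The last integral is
computed in Appendix \ref{appB},
\begin{equation}\label{log}
\Big\la\frac{\zeta^2}{D_1D_3}\Big\ra_{02}=\frac1{2\mU}\,\log\Big(-\frac\mt\ms\Big)\,.
\end{equation}
Treating $X_\mt$ in the same way, and setting $B=[F(k_+)+F(k_-)]/(\ms\mt)$, we get
\begin{equation}
X_\ms=\Res\frac{D_1F_1+D_3F_3}{D_0D_1D_2D_3}-B\log\Big(-\frac\mt\ms\Big)\,,\qquad
X_\mt=\Res\frac{D_0F_0+D_2F_2}{D_0D_1D_2D_3}-B\log\Big(-\frac\ms\mt\Big)\,.
\end{equation}
By power counting, $c_1\zeta+c_2\zeta^2$ does not contribute to the residue in
\eqref{X}. The rational parts of the exchanges therefore cancel the quartic vertex,
and we are left with
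\begin{equation}\label{Xfin}
X=B\,\Big[\log\Big(-\frac\mt\ms\Big)+\log\Big(-\frac\ms\mt\Big)\Big]\,.
\end{equation}

The physical regions of the three channels correspond to the intervals $(-1,0)$,
$(-\infty,-1)$ and $(0,\infty)$ of the variable $\mt/\ms$. All three border on the
half-plane ${\rm Im}(\mt/\ms)>0$, into which each channel has a unique continuation.
No ratio of two Mandelstam variables is real there, so all logarithms stay on the
principal branch and \eqref{Xfin} vanishes. The same applies to the other five
orderings, and to the lower half-plane. Taking the boundary value, we conclude that
\emph{for any four states obeying \eqref{onshell}}
\begin{equation}\label{four}
A_{h_1h_2h_3h_4}=0\,.
\end{equation}
Eq.~\eqref{Xfin} also shows what is at stake in the choice of continuation. Taking
the two channels along paths that wind differently around $\mt/\ms=0$ would leave an
integer multiple of $2\pi iB$, i.e.\ of the box coefficient of the scalar loop.

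%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{sec6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have seen that the cancellation found in \cite{JNT} has a simple origin. The CHS
action is quadratic in the scalar T-matrix, while a scalar line is linear in it. In
these variables the only connected tree diagram is a single exchange between two
lines. Near \eqref{base}, angular momentum conservation makes the sums over spins
finite at each order and convergent as a whole. This turns the change of variables
into a computation with the ordinary local Feynman rules.

Outside the domain of convergence our scalar amplitudes are defined by analytic
continuation. We have not studied regulators imposed directly at fixed angles or for
spacelike $q_I$. Nor have we considered terms supported on exceptional
configurations outside this domain, such as $q_I=0$. The non-zero three-point
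amplitudes of \cite{ANT} live at complex null momenta and do not conflict with our
results.

It would be interesting to extend section \ref{sec5} to more than four legs. In view
of \eqref{Xfin}, this will require a consistent choice of branches for all channels.
It would also be interesting to use the variables $\cT$ at one loop, where the
divergence computed in \cite{JNT} did not cancel. The map $h\to\cT$ is triangular,
which suggests that its Jacobian is trivial. However, a loop momentum does not stay
near \eqref{base}, so our arguments do not establish this.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Induced theory in odd dimensions}\label{appA}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For odd $d\ge3$ there is no logarithmic divergence. The analogue of \eqref{chs} is
the finite, non-local induced action, in which $\Res$ is replaced by the
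dimensionally regularised integral over $k$. This integral has the properties (a)
and (b) of section \ref{sec2}. To check holomorphy we use Schwinger parameters, which
give for Euclidean $y_i$
\begin{equation}\label{odd}
\int\frac{d^dk}{\pi^{d/2}}\,\frac{F}{D_1\cdots D_n}
=\sum_{j\ge0}\frac{\Gamma(n-j-\frac d2)}{4^j\,j!}\int d^{n-1}x\
\Delta^{\frac d2+j-n}\,\big((\partial_k^2)^jF\big)\Big(\sum_ix_iy_i\Big)\,.
\end{equation}
Here $x_i\ge0$, $\sum_ix_i=1$ and $\Delta=\sum_{i<l}x_ix_l\,(y_i-y_l)^2$. The sum over
$j$ is finite, and the Gamma functions have no poles. We continue to timelike
separations with the Feynman prescription.

Near $y_i=\tau_ie$ all $-(y_i-y_l)^2$ have positive real parts, so that
${\rm Re}(-\Delta)\ge c\sum_{i<l}x_ix_l$ with $c>0$. Thus $\Delta$ vanishes only at
the corners of the simplex. At distance $z$ from a corner the integral is bounded by
a multiple of $\int dz\,z^{\frac d2-2+j}$, which converges for $d>2$. Hence
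\eqref{odd} is holomorphic in a neighbourhood that does not depend on $F$.

Eq.~\eqref{bubble} now holds with
\begin{equation}
b(q)=\frac{\Gamma(2-\frac d2)\,\Gamma(\frac d2-1)^2}{\Gamma(d-2)}\,
(q^2)^{\frac{d-4}2}\ne0\,.
\end{equation}
The derivations of \eqref{quad}, \eqref{conv} and \eqref{main} used only (a), (b),
holomorphy and $b\ne0$. These results therefore hold for the induced theory in every
odd $d\ge3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An angular integral}\label{appB}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To derive \eqref{log}, work in the centre-of-mass frame with the origin at the
centre of $\Sigma_{02}$. Then $k=r\mathbf n$, $y_1=r\mathbf n_1$ and
$y_3=r\mathbf n_3$, with $4r^2=\ms$. The cosine $c=\mathbf n_1\cdot\mathbf n_3$ obeys
$1-c=-2\mt/\ms$ and $1+c=-2\mU/\ms$. Let $x=\mathbf n\cdot\mathbf n_1$, and let
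$\varphi$ be the azimuth about $\mathbf n_1$ measured from $\mathbf n_3$. We have
\begin{equation}
\Big\la\frac{\zeta^2}{D_1D_3}\Big\ra_{02}
=\frac1{2\ms}\int_{-1}^1dx\int_0^{2\pi}\frac{d\varphi}{2\pi}\,
\frac{(1+x)\sin^2\varphi}{1-cx-\sqrt{(1-x^2)(1-c^2)}\,\cos\varphi}
=\frac1{2\ms}\int_{-1}^1\frac{(1+x)\,dx}{1-cx+|x-c|}\,.
\end{equation}
The last denominator is $(1+x)(1-c)$ for $x>c$, and $(1-x)(1+c)$ for $x<c$. The
result is
\begin{equation}
\frac1{\ms\,(1+c)}\,\log\frac2{1-c}=\frac1{2\mU}\,\log\Big(-\frac\mt\ms\Big)\,.
\end{equation}

\begin{thebibliography}{99}
\small
\bibitem{FT} E.~S.~Fradkin and A.~A.~Tseytlin, \emph{Conformal supergravity},
Phys.\ Rept.\ 119 (1985) 233.
\bibitem{Ts} A.~A.~Tseytlin, \emph{On limits of superstring in $AdS_5\times S^5$},
Theor.\ Math.\ Phys.\ 133 (2002) 1376 [hep-th/0201112].
\bibitem{Segal} A.~Y.~Segal, \emph{Conformal higher spin theory},
Nucl.\ Phys.\ B664 (2003) 59 [hep-th/0207212].
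\bibitem{BJM} X.~Bekaert, E.~Joung and J.~Mourad, \emph{Effective action in a
higher-spin background}, JHEP 02 (2011) 048 [arXiv:1012.2103].
\bibitem{JNT} E.~Joung, S.~Nakach and A.~A.~Tseytlin, \emph{Scalar scattering via
conformal higher spin exchange}, JHEP 02 (2016) 125 [arXiv:1512.08896].
\bibitem{ST} C.~Sleight and M.~Taronna, \emph{Higher-spin algebras, holography and
flat space}, JHEP 02 (2017) 095 [arXiv:1609.00991].
\bibitem{BNT} M.~Beccaria, S.~Nakach and A.~A.~Tseytlin, \emph{On triviality of
S-matrix in conformal higher spin theory}, arXiv:1607.06379.
\bibitem{AHM} T.~Adamo, P.~H\"ahnel and T.~McLoughlin, \emph{Conformal higher spin
scattering amplitudes from twistor space}, arXiv:1611.06200.
\bibitem{ANT} T.~Adamo, S.~Nakach and A.~A.~Tseytlin, \emph{Scattering of conformal
higher spin fields}, arXiv:1805.00394.
\bibitem{STT} E.~Skvortsov, T.~Tran and M.~Tsulaia, \emph{More on quantum chiral
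higher spin gravity}, arXiv:2002.08487.
\bibitem{SS} M.~Serrani and E.~Skvortsov, \emph{Amplitudes in self-dual
(higher-spin) theories}, arXiv:2604.24873.
\bibitem{BDDK} Z.~Bern, L.~J.~Dixon, D.~C.~Dunbar and D.~A.~Kosower, \emph{Fusing
gauge theory tree amplitudes into loop amplitudes}, hep-ph/9409265.
\bibitem{HMP} Y.-t.~Huang, D.~A.~McGady and C.~Peng, \emph{One-loop renormalization
and the S-matrix}, arXiv:1205.5606.
\bibitem{CW} S.~Caron-Huot and M.~Wilhelm, \emph{Renormalization group coefficients
and the S-matrix}, arXiv:1607.06448.
\bibitem{BFP} P.~Baratella, C.~Fernandez and A.~Pomarol, \emph{Renormalization of
higher-dimensional operators from on-shell amplitudes}, arXiv:2005.07129.
\bibitem{dMK} R.~de Mello Koch, A.~Jevicki, K.~Jin, J.~P.~Rodrigues and Q.~Ye,
\emph{$S=1$ in $O(N)$/HS duality}, arXiv:1205.4117.
\bibitem{ABR} S.~Axler, P.~Bourdon and W.~Ramey, \emph{Harmonic Function Theory},
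2nd ed., Springer (2001).
\bibitem{DD} A.~Denner and S.~Dittmaier, \emph{Reduction schemes for one-loop tensor
integrals}, hep-ph/0509141.
\bibitem{RS} A.~A.~Rosly and K.~G.~Selivanov, \emph{On amplitudes in self-dual sector
of Yang--Mills theory}, hep-th/9611101.
\bibitem{BG} F.~A.~Berends and W.~T.~Giele, \emph{Recursive calculations for
processes with $n$ gluons}, Nucl.\ Phys.\ B306 (1988) 759.
\bibitem{BCF} R.~Britto, F.~Cachazo and B.~Feng, \emph{Generalized unitarity and
one-loop amplitudes in $N=4$ super-Yang--Mills}, hep-th/0412103.
\bibitem{OPP} G.~Ossola, C.~G.~Papadopoulos and R.~Pittau, \emph{Reducing full
one-loop amplitudes to scalar integrals at the integrand level}, hep-ph/0609007.
\end{thebibliography}

\end{document}
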